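\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cH}{\mathcal H}
\newcommand{\ec}{\prec_\exists}

\begin{document}

\title{Existential closedness along nested polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypothesis (R4) predicts that a large field $K$ is existentially closed in every extension with a $K$-rational place.
For $K$ of finite degree of imperfection we prove it for the completed residue fields of decreasing sequences of polydiscs over infinite towers of Abhyankar function fields, and for a class of torsors under unipotent groups.
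There is no restriction on the dimension, the characteristic, or the wild ramification of the tower.
We also show that for such $K$ a question of Fehm is equivalent to (R4).
The general case of (R4) remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a large field of characteristic $p>0$.
This means that $K$ is existentially closed in $K((s))$, or equivalently that an integral smooth $K$-variety with one rational point has a dense set of them (see \cite{Pop}).
We write $K\ec F$ if $K$ is existentially closed in~$F$.
Anscombe, Dittmann, and Fehm isolated the following consequence of local uniformization:
\begin{center}
 (R4)\quad If $F/K$ admits a $K$-rational place, then $K\ec F$.
\end{center}
Its validity for all large fields implies that Hilbert's tenth problem over $\mathbb F_q((t))$, with coefficients in $\mathbb F_q(t)$, is decidable (\cite{ADF}).

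Kuhlmann proved (R4) for perfect $K$ (\cite{Ku04}, Theorem~17).
For imperfect $K$ it holds whenever the place can be uniformized.
This covers Abhyankar places (\cite{KK05}), function fields inside their completions (\cite{KK09}), and function fields of dimension at most three (\cite{CP}, see also \cite{AF}).
Resolution of singularities in large characteristic has been announced in \cite{PS}.
For an arbitrary function field $F$ with a rational place, Knaf and Kuhlmann show that $K\ec KF^{p^m}$ for some~$m$ (\cite{KK26}).

We do not prove (R4) in general.
We establish it for a class of valuations with defect, in every dimension and for every $p$, without passing to $KF^{p^m}$.
Throughout the article we assume
\[
 [K:K^p]<\infty .
\]
A \emph{valued $K$-field} is an extension of $K$ with a real non-archimedean absolute value that is trivial on~$K$.
It is \emph{rational} if its residue field is~$K$.
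By an \emph{Abhyankar field} we mean a finitely generated rational valued $K$-field whose rational rank equals its transcendence degree.
A directed union of Abhyankar fields is called \emph{locally Abhyankar}.
For instance, every rational algebraic extension of an Abhyankar field is locally Abhyankar, however wildly ramified it is.

Let $D_1\supseteq D_2\supseteq\cdots$ be closed polydiscs in $n$-space with centers in a valued $K$-field~$T$, and suppose that their radii have positive limits.
Their Gauss norms decrease to a multiplicative norm on $T[Y_1,\dots,Y_n]$, i.e., to a point $x$ of the Berkovich affine space.
We denote the completion of $T(Y_1,\dots,Y_n)$ by $\cH(x)$.
For $n=1$ this is the construction of the points of type~4.
Our main result is the following (see Theorem~\ref{main}).

\begin{theorem}\label{intro_main}
 If $K$ is large and $T$ is locally Abhyankar, then $K\ec\cH(x)$.
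\end{theorem}

The difficulty is that $x$ need not be approximable by points of $T^n$.
Take for example $T=K(t^{1/p^\infty})$ with $|t|<1$, and the discs of radius $|t|^{-1/p^{k+1}}$ around $t^{-1/p}+\dots+t^{-1/p^k}$.
The polynomial $Y^p-Y-t^{-1}$ has absolute value $1$ at~$x$, but absolute value $>1$ at every point of~$T$.
In this example one can adjoin a root.
In several variables the obstruction is a torsor under a subgroup of $\Ga^n$, which may have positive dimension and need not be smooth (see Section~\ref{section_polydiscs}).
Our method is to leave $T$ unchanged and to move the subfield over which the torsor is defined.
We show in Section~\ref{section_substitution} that a suitable embedding of this subfield into~$T$, which preserves all leading terms, removes the obstruction.

The same method applies to the torsors themselves (see Section~\ref{section_proofs}).

\begin{theorem}\label{intro_torsor}
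 Let $K$ be large and let $\tau:\Ga^n\to\Ga^e$ be a smooth homomorphism over $K$ with connected kernel.
 Let $F$ be an Abhyankar field, $f\in F^e$, and let $Z$ be the $F$-variety $\tau(Y)=f$.
 Suppose that there is a rational valued $K$-field $M$ extending $F$ such that
 \begin{enumerate}
  \item for every $R>1$ there is $a\in M^n$, algebraic over $F$, with $|f-\tau(a)|\le R$,
  \item $Z(M)\neq\emptyset$.
 \end{enumerate}
 Then $K\ec F(Z)$.
\end{theorem}

The last section concerns a question of Fehm (\cite{KK26}, Open problem~2), who asks whether the theorem of Knaf and Kuhlmann holds without finite generation.
We show that a positive answer for $K$ is equivalent to (R4) for~$K$ (Proposition~\ref{fehm}).

\section{Additive maps}\label{section_additive}

Vectors over a valued $K$-field carry the maximum norm, and $a\equiv b$ stands for $|a-b|<1$.
An \emph{additive vector} is a polynomial $\rho(X)=\sum_j c_jX^{p^j}$ with $c_j\in K^e$.
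An \emph{additive map} is a $K$-homomorphism $\tau:\Ga^n\to\Ga^e$.
It has the form $\tau(Y)=\sum_i\rho_i(Y_i)$ with additive vectors $\rho_i$.

\begin{definition}
 Let $P(\tau)$ be the group of additive vectors $\tau\circ\sigma$, where $\sigma:\Ga\to\Ga^n$ runs through the additive maps.
 For $j\ge0$ let $V_j(\tau)\subseteq K^e$ be the set of coefficients of $X^{p^j}$ in the elements of $P(\tau)$ of degree at most $p^j$.
\end{definition}

Substituting $\alpha X$ and $X^p$ for $X$, we see that $V_j(\tau)$ is a $K^{p^j}$-vector space and that $V_j(\tau)\subseteq V_{j+1}(\tau)$.

We call $\tau$ \emph{reduced} if all $\rho_i$ are nonzero and their leading terms $c_iX^{q_i}$ satisfy
\[
 \sum_i c_i\alpha_i^{q_i}\ne0\qquad\text{for all }\alpha\in K^n\setminus\{0\}.
\]
The next two lemmas are vector versions of familiar arguments (compare \cite{CGP}, Appendix~B, and \cite{DK}).

\begin{lemma}\label{reduction}
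 For every additive map $\tau$ there are a reduced additive map $\tilde\tau$ of no larger degree and additive maps $A$, $B$ with $\tilde\tau=\tau\circ A$ and $\tau=\tilde\tau\circ B$.
 In particular, $P(\tau)=P(\tilde\tau)$, and both maps have the same image on the points of any extension of~$K$.
\end{lemma}

\begin{proof}
 We discard the variables with $\rho_i=0$.
 Suppose that $\sum_l c_l\alpha_l^{q_l}=0$ with $\alpha\ne0$.
 Among the indices with $\alpha_i\neq0$ choose one with $q_i$ maximal.
 Substitute $\alpha_iY_i$ for $Y_i$, and $Y_l+\alpha_lY_i^{q_i/q_l}$ for $Y_l$ whenever $l\ne i$ and $\alpha_l\neq0$.
 This is an automorphism of $\Ga^n$.
 It lowers the degree of $\rho_i$ and does not change the other~$\rho_l$.
 The process therefore terminates.
\end{proof}

\begin{lemma}\label{no_cancellation}
 Let $\tau$ be reduced, $M$ a rational valued $K$-field, and $y\in M^n$ with $|y|>1$.
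 Then
 \[
  |\tau(y)|=\max_i|y_i|^{q_i}>\Big|\tau(y)-\sum_ic_iy_i^{q_i}\Big|.
 \]
\end{lemma}

\begin{proof}
 The inequality holds because the maximum is greater than~$1$.
 Let $I$ be the set of indices where it is attained and take $i\in I$ with $q_i$ maximal.
 For $l\in I$ let $\alpha_l\in K^\times$ be the residue of $y_l/y_i^{q_i/q_l}$.
 The residue of $y_i^{-q_i}\tau(y)$ is $\sum_{l\in I}c_l\alpha_l^{q_l}$, which is nonzero.
\end{proof}

\begin{corollary}\label{small_preimage}
 For every additive map $\tau$ there is $C\ge1$ with the following property.
 If $M$ is a rational valued $K$-field and $g\in\tau(M^n)$, then $g=\tau(y)$ for some $y\in M^n$ with $|y|\le\max\{1,|g|\}^C$.
\end{corollary}

\begin{proof}
 Write $g=\tilde\tau(z)$ using Lemma~\ref{reduction}.
 Then $|z|\le\max\{1,|g|\}$ by Lemma~\ref{no_cancellation}.
 Take $y=A(z)$ and let $C\geq 1$ bound the degree of~$A$.
\end{proof}

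\section{Monomial fields}\label{section_monomial}

For a finitely generated subgroup $\Gamma\subset\R$ consider the series
\[
 \sum_{\gamma\in\Gamma}a_\gamma z^\gamma,\qquad a_\gamma\in K,
\]
whose support has only finitely many elements above any given real number.
With $|z^\gamma|=2^\gamma$ they form a complete rational valued $K$-field.
A valued $K$-field isomorphic to one of these is called \emph{monomial}.
A directed union of monomial fields is \emph{locally monomial}.

\begin{lemma}\label{completion}
 Every locally Abhyankar field is a dense subfield of a locally monomial field.
\end{lemma}

\begin{proof}
 It suffices to see that the completion of an Abhyankar field $F$ is monomial.
 Its value group is finitely generated.
 If the values of $z_1,\dots,z_r\in F$ form a basis, then $F/K(z_1,\dots,z_r)$ is finite and immediate.
 By the generalized stability theorem (\cite{Ku10}, Theorem~1.1), a function field with an Abhyankar valuation over a trivially valued field is defectless.
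 Hence $F$ lies in the henselization, and thus in the completion, of $K(z_1,\dots,z_r)$.
\end{proof}

For the rest of this section we fix a monomial field $L$ with exponent group $\Gamma$, and an additive map $\tau:\Ga^n\to\Ga^e$ of degree at most $p^J$.
Every $\gamma>0$ in $\Gamma$ can be written uniquely as
\[
 \gamma=p^{j(\gamma)}\gamma',\qquad\gamma'\in\Gamma\setminus p\Gamma .
\]
The following normal form extends the usual one for Artin--Schreier equations, as used for instance in \cite{Ku10}.

\begin{definition}
 A vector $g=\sum_\gamma g_\gamma z^\gamma\in L^e$ is \emph{normalized} if $g_\gamma\notin V_{j(\gamma)}(\tau)$ for every $\gamma>0$ in its support.
\end{definition}

\begin{lemma}\label{normal_form}
 Every coset of $\tau(L^n)$ in $L^e$ contains a normalized vector.
\end{lemma}

\begin{proof}
 Take $g\in L^e$ and let $S$ be the set of elements of $\Gamma$ of the form $\gamma/p^i$ with $i\geq 0$ and $\gamma>0$ in the support of~$g$.
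 This set is finite.
 Let $\gamma$ be the largest exponent violating the definition.
 There is $\rho\in P(\tau)$ with leading term $g_\gamma X^{p^{j(\gamma)}}$.
 Subtracting $\rho(z^{\gamma'})\in\tau(L^n)$ removes the exponent $\gamma$ and otherwise affects only smaller elements of~$S$.
 After finitely many steps $g$ is normalized.
\end{proof}

Let $g$ be normalized with $|g|>1$.
Let $\mu$ be the largest of the numbers $\gamma'$, where $\gamma$ runs through the positive exponents in the support of~$g$.
We attach to $g$ the nonzero additive vector
\[
 \rho_g(X):=\sum_{j\geq 0} g_{p^j\mu}X^{p^j}.
\]

\begin{lemma}\label{new_direction}
 Assume that $|g-\tau(y)|<|g|$ for a vector $y$ over some rational valued $K$-field extending~$L$.
 Then $\rho_g$ has degree $p^j$ with $j<J$, and its leading coefficient does not lie in $V_j(\tau)$.
\end{lemma}

\begin{proof}
 The last assertion holds because $g$ is normalized.
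 For the first one we may assume that $\tau$ is reduced.
 Let $\delta$ be the largest exponent of~$g$.
 We have
 \[
  p^j\mu\le\delta=p^{j(\delta)}\delta'\le p^{j(\delta)}\mu,
 \]
 so it is enough to show $j(\delta)<J$.

 Suppose that $\delta\in p^J\Gamma$.
 As $|\tau(y)|=2^\delta>1$, Lemma~\ref{no_cancellation} shows that the elements $y_iz^{-\delta/q_i}$ have absolute value at most~$1$, and that their residues $\alpha_i\in K$ satisfy $g_\delta=\sum_ic_i\alpha_i^{q_i}$.
 This is the coefficient of $X^{p^J}$ in $\sum_i\rho_i(\alpha_iX^{p^J/q_i})\in P(\tau)$.
 Hence $g_\delta\in V_J(\tau)\subseteq V_{j(\delta)}(\tau)$, a contradiction.
\end{proof}

\section{Substitutions}\label{section_substitution}

In this section $T$ is a locally monomial field.
By a monomial subfield we mean a member of a fixed directed family of monomial fields with union~$T$.

\begin{definition}
 A \emph{substitution} of a monomial subfield $L$ is a $K$-homomorphism $\varphi:L\to T$ with $|\varphi(a)-a|<|a|$ for all $a\in L^\times$.
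\end{definition}

Substitutions are isometric and commute with additive maps.
The role of $\rho_g$ is that it describes how $g$ varies with the substitution.

\begin{lemma}\label{variation}
 Let $g\in L^e$ be normalized with $|g|>1$.
 There is $\theta>1$ such that for every substitution $\psi$ of $L$ and every $h\in T$ with $|h|<\theta$ there is a substitution $\varphi$ of $L$ with
 \[
  \varphi(g)\equiv\psi(g)+\rho_g(h).
 \]
\end{lemma}

\begin{proof}
 Let $\theta$ be the minimum of $2^{\mu/2}$ and the numbers $2^{\mu-\gamma'}$, where $\gamma>0$ lies in the support of $g$ and $\gamma'\ne\mu$.
 As $\mu\notin p\Gamma$, there is a homomorphism $\chi:\Gamma\to\Z$ such that $\chi(\mu)$ is $1$ modulo~$p$.
 We set $H=h/\psi(z^\mu)$, so that $|H|<\theta2^{-\mu}<1$, and define
 \[
  \varphi\Big(\sum_\gamma a_\gamma z^\gamma\Big):=\sum_\gamma a_\gamma\,\psi(z^\gamma)(1+H)^{\chi(\gamma)}.
 \]
 The sum converges in any monomial subfield containing $H$ and the elements $\psi(z^\gamma)$ for $\gamma$ in a basis of~$\Gamma$.
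 The map $\gamma\mapsto\varphi(z^\gamma)$ is a group homomorphism and $|\varphi(z^\gamma)-z^\gamma|<2^\gamma$.
 Thus $\varphi$ is a substitution.

 For $\gamma\le0$ we have $|\varphi(z^\gamma)-\psi(z^\gamma)|\le|H|<1$.
 For $\gamma>0$ in the support of $g$ we have
 \[
  \varphi(z^\gamma)-\psi(z^\gamma)=w_{\gamma'}^{\,p^{j(\gamma)}},\qquad
  w_{\gamma'}:=\psi(z^{\gamma'})\big((1+H)^{\chi(\gamma')}-1\big).
 \]
 If $\gamma'\ne\mu$, then $|w_{\gamma'}|<\theta2^{\gamma'-\mu}\le1$.
 Finally,
 \[
  |w_\mu-h|\le2^\mu|H|^2<\theta^22^{-\mu}\le1 .
 \]
 Summing over $\gamma$ gives the congruence.
\end{proof}

It is essential that $\theta$ is strictly greater than $1$ and does not depend on~$\psi$.
This allows us to compose substitutions coming from different levels of the tower.

\begin{proposition}\label{key}
 Let $\tau:\Ga^n\to\Ga^e$ be an additive map, $L$ a monomial subfield of~$T$, and $f\in L^e$.
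 Assume that
 \begin{enumerate}
  \item for every $R>1$ there is $a\in T^n$ with $|f-\tau(a)|\le R$,
  \item $f\equiv\tau(\eta)$ for a vector $\eta$ over some rational valued $K$-field extending $T$.
 \end{enumerate}
 Then there are a substitution $\varphi$ of $L$ and $y\in T^n$ with $\varphi(f)\equiv\tau(y)$.
\end{proposition}

\begin{proof}
 We fix $e$ and $J$ and prove the statement simultaneously for all $n$, $L$, $f$, and all $\tau$ of degree at most $p^J$.
 We use descending induction on
 \[
  d(\tau):=\sum_{j<J}\dim_{K^{p^j}}V_j(\tau).
 \]
 This number is bounded in terms of $e$ and $J$ because $[K:K^p]$ is finite.

 Neither the assumptions nor the conclusion change if we modify $f$ by an element of $\tau(L^n)$.
 By Lemma~\ref{normal_form} we may therefore assume that $f$ is normalized.
 If $|f|\le1$, Corollary~\ref{small_preimage} lets us choose $\eta$ with $|\eta|\le1$.
 Its residue $y\in K^n$ satisfies $f\equiv\tau(y)$, and we take for $\varphi$ the inclusion.

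 Suppose that $|f|>1$ and consider the additive map
 \[
  \tau':\Ga^{n+1}\to\Ga^e,\qquad\tau'(Y,X):=\tau(Y)-\rho_f(X).
 \]
 By (1) we can apply Lemma~\ref{new_direction}.
 It shows that $\tau'$ has degree at most $p^J$ and that $d(\tau')>d(\tau)$.
 So the proposition holds for $\tau'$.

 Let $\theta$ be the constant of Lemma~\ref{variation} for $f$, and $C$ the constant of Corollary~\ref{small_preimage} for~$\tau'$.
 Choose $R>1$ with $R^C<\theta$, and $a\in T^n$ such that $f':=f-\tau(a)$ satisfies $|f'|\le R$.
 Let $L'$ be a monomial subfield containing $L$ and the coordinates of~$a$.
 The image of $\tau'$ contains that of $\tau$, so $\tau'$ and $f'$ satisfy (1) and~(2).
 We obtain a substitution $\psi$ of $L'$ and $(y,h)\in T^{n+1}$ with
 \[
  \psi(f')\equiv\tau(y)-\rho_f(h).
 \]
 The right hand side has norm at most $R$.
 By Corollary~\ref{small_preimage} we may assume that $|h|\le R^C<\theta$.
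 Applying Lemma~\ref{variation} to $\psi|_L$ and $h$, we find a substitution $\varphi$ of $L$ with
 \[
  \varphi(f)\equiv\psi(f)+\rho_f(h)=\tau(\psi(a))+\psi(f')+\rho_f(h)\equiv\tau(\psi(a)+y).\qedhere
 \]
\end{proof}

\section{Nested polydiscs}\label{section_polydiscs}

Let $T$ be locally monomial.
We consider a decreasing sequence of closed polydiscs $D_k$ with centers $a_k\in T^n$, all of whose $n$ radii tend to~$1$.

We choose a maximal immediate extension $M$ of $T$.
It is spherically complete (\cite{Ka}), so there is $\eta\in M^n$ lying in every~$D_k$.
For $P\in T[Y]$ define the Hasse derivatives $P_\beta$ by $P(Y+X)=\sum_\beta P_\beta(Y)X^\beta$.
Using $\eta$ as the center of all $D_k$, we see that the limit of their Gauss norms is
\[
 \|P\|=\max_\beta|P_\beta(\eta)|.
\]

\subsection{The additive relations}

We show that the norm is governed by finitely many additive polynomials.
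This is a form of the principle behind Kaplansky's analysis of pseudo-convergent sequences (\cite{Ka}) and behind the ridge of a cone (\cite{Hi}, \cite{Gi}).

Let $N$ be the $K$-vector space of additive polynomials $\sigma\in K[Y]$ for which there is $f\in T$ with $|\sigma(\eta)-f|\le1$.
Fix a monomial order.
The leading monomial of a nonzero element of $N$ is a power of a single variable.
We renumber the variables so that those occurring in this way are $Y_1,\dots,Y_e$.
For $i\le e$ choose $\tau_i\in N$ with leading monomial $Y_i^{m_i}$ and $m_i$ minimal.
As $M$ is rational, there are $f_i\in T$ with $\tau_i(\eta)\equiv f_i$.
We set
\[
 \tau=(\tau_1,\dots,\tau_e),\qquad f=(f_1,\dots,f_e),\qquad u_i=\tau_i(Y)-f_i .
\]

A polynomial is called \emph{standard} if its degree in $Y_i$ is less than $m_i$ for all $i\le e$.
By construction no nonzero element of $N$ is standard.
The leading monomials of the products $Y^\beta u^\alpha$, with $Y^\beta$ standard, run through all monomials exactly once.
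Hence every $P\in T[Y]$ has a unique expansion
\begin{equation}\label{expansion}
 P=\sum_\alpha Q^{(\alpha)}u^\alpha,\qquad Q^{(\alpha)}\in T[Y]\text{ standard}.
\end{equation}
Comparing leading monomials also shows that $\tau_1,\dots,\tau_e$ are algebraically independent over~$K$.

\begin{lemma}\label{standard}
 If $Q\in T[Y]$ is nonzero and standard, then $|Q_\beta(\eta)|<|Q(\eta)|$ for all $\beta\ne0$.
\end{lemma}

\begin{proof}
 Let $Q$ be a counterexample of minimal degree.
 It is nonconstant.
 Since $M/T$ is immediate, we can scale $Q$ so that
 \[
  |Q(\eta)|\le\max_{\beta\ne0}|Q_\beta(\eta)|=1 .
 \]
 Let $\bar Q\in K[X]$ be the reduction of $Q(\eta+X)$.
 For $\beta\ne0$ the polynomial $Q_\beta$ is standard of smaller degree.
 By minimality, the reduction of $Q_\beta(\eta+X)$ is constant.
 These reductions are the Hasse derivatives of $\bar Q$.
 Thus $\bar Q(X+X')-\bar Q(X)$ does not depend on~$X$, i.e., $\sigma:=\bar Q-\bar Q(0)$ is additive.
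 Moreover, $\sigma$ is nonzero and standard.

 Taylor expansion gives
 \[
  Q(a_k)=Q(\eta)+\sigma(a_k-\eta)+\sum_{\beta\ne0}\varepsilon_\beta(a_k-\eta)^\beta
 \]
 with finitely many $\varepsilon_\beta\in M$ that are independent of $k$ and satisfy $|\varepsilon_\beta|<1$.
 As the radii tend to $1$, the last sum has absolute value $<1$ for large $k$.
 For such $k$ we get
 \[
  \big|\sigma(\eta)-\big(\sigma(a_k)-Q(a_k)\big)\big|\le1 .
 \]
 So $\sigma\in N$, a contradiction.
\end{proof}

The reduction of $u_i(\eta+X)$ is $\tau_i(X)$.
Together with Lemma~\ref{standard} and the algebraic independence of the $\tau_i$ this shows that in~(\ref{expansion})
\begin{equation}\label{norm_formula}
 \|P\|=\max_\alpha|Q^{(\alpha)}(\eta)|.
\end{equation}
It also identifies the residue field of $(T(Y),\|\cdot\|)$ with the rational function field $K(\tau_1,\dots,\tau_e)$.
In particular, the completion has a $K$-rational place, so Theorem~\ref{intro_main} is an instance of (R4).

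\subsection{Approximation by points}

For a substitution $\varphi$ of $L$ and $P\in L[Y]$ we write $P^\varphi$ for the polynomial obtained by applying $\varphi$ to the coefficients.

\begin{proposition}\label{approximation}
 Assume that $K$ is infinite and let $S\subset T[Y]$ be finite.
 There are a monomial subfield $L$ with $S\subset L[Y]$, a substitution $\varphi$ of $L$, and $y\in T^n$ such that
 \[
  |P^\varphi(y)|=\|P\|\qquad\text{for all }P\in S.
 \]
\end{proposition}

\begin{proof}
 Let $\mathcal Q$ be the finite set of nonzero coefficients in the expansions~(\ref{expansion}) of the elements of~$S$.
 By Lemma~\ref{standard} there is $R>1$ with
 \[
  |Q_\beta(\eta)|R^{|\beta|}<|Q(\eta)|\qquad(Q\in\mathcal Q,\ \beta\ne0).
 \]
 Let $C$ be the constant of Corollary~\ref{small_preimage} for~$\tau$.
 Since $f-\tau(a_k)\equiv\tau(\eta-a_k)$, we have $\limsup_k|f-\tau(a_k)|\le1$.
 So for large $k$ the vectors $a=a_k$ and $g=f-\tau(a)$ satisfy
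 \[
  |a-\eta|\le R,\qquad|g|\le R^{1/C}.
 \]
 The Gauss norm of radius $R$ is the same for the centers $a$ and $\eta$.
 Applying this to $Q-Q(\eta)$ gives
 \begin{equation}\label{recentered}
  |Q(a)-Q(\eta)|<|Q(\eta)|,\qquad|Q_\beta(a)|R^{|\beta|}<|Q(\eta)|\quad(\beta\ne0).
 \end{equation}

 Let $L$ be a monomial subfield containing the coordinates of $a$ and $f$ and the coefficients of all $Q\in\mathcal Q$.
 The vector $g$ satisfies the assumptions of Proposition~\ref{key}, as witnessed by the vectors $a_l-a$ and by $\eta-a$.
 Hence there are a substitution $\varphi$ of $L$ and $w\in T^n$ with $\varphi(g)\equiv\tau(w)$.
 By Corollary~\ref{small_preimage} we may assume that $|w|\le R$.

 For $c\in K^n$ we put $y=\varphi(a)+w+c$.
 Then $u_i^\varphi(y)\equiv\tau_i(c)$.
 For $Q\in\mathcal Q$ we have
 \[
  Q^\varphi(y)=\sum_\beta\varphi(Q_\beta(a))(w+c)^\beta .
 \]
 By (\ref{recentered}) and the definition of a substitution this implies $|Q^\varphi(y)-Q(\eta)|<|Q(\eta)|$.

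 Now let $P\in S$ be nonzero and choose $b\in T$ with $|b|=\|P\|$.
 By the preceding paragraph, $P^\varphi(y)/b$ has absolute value at most $1$ and residue
 \[
  \sum_\alpha\overline{Q^{(\alpha)}(\eta)/b}\;\tau(c)^\alpha .
 \]
 This is a nonzero polynomial in $c$ by (\ref{norm_formula}) and the algebraic independence of the~$\tau_i$.
 As $K$ is infinite, we can choose $c$ such that none of these finitely many polynomials vanishes.
\end{proof}

\section{Existential closedness}

\subsection{Transfer of smooth points}

By a \emph{standard smooth} $K$-algebra we mean an algebra
\[
 B=K[X_1,\dots,X_m]/(G_1,\dots,G_c)
\]
in which $\Delta=\det(\partial G_l/\partial X_i)_{i,l\le c}$ is invertible.
Every smooth $K$-variety has an open cover by spectra of such algebras.

\begin{lemma}\label{transfer}
 Let $H$ be a valued $K$-field and $A\subseteq H$ a $K$-subalgebra with dense fraction field.
 Let $\mathcal C$ be a class of complete valued $K$-fields.
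 Suppose that for every finite set $S\subset A\setminus\{0\}$ there are $H'\in\mathcal C$ and a $K$-homomorphism $\psi:K[S]\to H'$ that vanishes at no element of $S$ and preserves all strict inequalities $|P|<|Q|$ between elements of~$S$.
 Then every smooth $K$-variety with a point in $H$ has a point in a member of~$\mathcal C$.
\end{lemma}

\begin{proof}
 It suffices to treat a standard smooth algebra $B$ as above, with $c\geq 1$.
 Let $D\ge1$ bound the degrees of the $G_l$.
 For a vector $\xi$ over a valued $K$-field we put $\xi_0=1$ and consider the condition
 \begin{equation}\label{newton}
  |\xi_i^{2cD}G_l(\xi)|<|\Delta(\xi)^2|\qquad(0\le i\le m,\ 1\le l\le c).
 \end{equation}
 Over a complete field it implies that the $G_l$ have a common zero.
 Indeed, let $b$ be one of the $\xi_i$ of maximal absolute value.
 The polynomials $b^{-D}G_l(bX)$ and the point $\xi/b$ are integral, and the corresponding Jacobian minor at this point is $b^{c(1-D)}\Delta(\xi)$.
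 So Newton's lemma applies.

 Condition (\ref{newton}) is open and holds at the given point of $H^m$.
 It therefore holds at a vector $\xi=(P_1/P_0,\dots,P_m/P_0)$ with $P_i\in A$.
 After multiplication by a power of $P_0$ it consists of finitely many strict inequalities between elements of $K[P_0,\dots,P_m]$.
 Let $S$ consist of the nonzero ones among these elements and the~$P_i$.
 Then (\ref{newton}) holds for the vector $(\psi(P_i)/\psi(P_0))_i$ over~$H'$.
\end{proof}

The following consequence is well known.

\begin{lemma}\label{monomial_points}
 If $K$ is large, every smooth $K$-variety with a point in a monomial field has a $K$-point.
\end{lemma}

\begin{proof}
 We apply Lemma~\ref{transfer} to the group algebra $A=K[\Gamma]$ and $\mathcal C=\{K((s))\}$.
 Given $S$, approximate the inclusion $\Gamma\to\R$ by a homomorphism to $\Q$ and clear denominators.
 This yields a homomorphism $\nu:\Gamma\to\Z$ that is strictly increasing on the union of the supports of the elements of~$S$.
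 Then $z^\gamma\mapsto s^{-\nu(\gamma)}$ has the required properties.
 So the variety has a $K((s))$-point, and hence a $K$-point.
\end{proof}

\subsection{The main theorems}\label{section_proofs}

\begin{theorem}\label{main}
 Let $K$ be large and $T$ locally Abhyankar.
 Let $x$ be defined by a decreasing sequence of closed polydiscs with centers in $T^n$ whose radii have positive limits.
 Then $K\ec\cH(x)$.
\end{theorem}

\begin{proof}
 If we replace $T$ by an extension, the same polydiscs define a norm that extends the given one.
 This enlarges $\cH(x)$, so we are free to do it.

 Let $r$ be one of the limit radii.
 If no positive power of $r$ lies in $|T^\times|$, we adjoin a variable with the Gauss norm of radius~$r$.
 Otherwise let $m\geq 1$ be minimal with $r^m=|a|$ for some $a\in T$, and adjoin an $m$-th root of~$a$.
 This extension has ramification index equal to its degree.
 In both cases the new field is rational and locally Abhyankar.
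 Doing this for all coordinates and rescaling them, we may assume that all limit radii are~$1$.
 By Lemma~\ref{completion} we may then replace $T$ by a locally monomial field.
 We are now in the situation of Section~\ref{section_polydiscs}.

 Given a finite set $S\subset T[Y]$, Proposition~\ref{approximation} provides a $K$-homomorphism
 \[
  K[S]\longrightarrow T,\qquad P\longmapsto P^\varphi(y),
 \]
 which preserves the norms of the elements of~$S$.
 Its image lies in a monomial subfield.
 By Lemmas~\ref{transfer} and~\ref{monomial_points}, every smooth $K$-variety with a point in $\cH(x)$ has a $K$-point.

 The residue field of $\cH(x)$ is separable over $K$.
 Hence so is $\cH(x)$: a nontrivial linear relation over $\cH(x)^p$ between elements of $K$ can be divided by its largest coefficient and reduced.
 Consequently every finitely generated $K$-subalgebra of $\cH(x)$ becomes smooth after inverting a nonzero element, and thus has a $K$-point.
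 This means that $K\ec\cH(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_torsor}]
 We may assume that $M$ is complete.
 Let $T\subseteq M$ be the union of the completions of the finite extensions of $F$ inside~$M$.
 It is locally monomial by the proof of Lemma~\ref{completion}.
 Proposition~\ref{key} gives a $K$-embedding $\varphi:F\to T$ and $y\in T^n$ with $\varphi(f)\equiv\tau(y)$.
 As $\tau$ is smooth, its linear part is surjective.
 By Hensel's lemma, every vector of norm $<1$ over a monomial field lies in the image of~$\tau$.
 So we can arrange that $\varphi(f)=\tau(y)$.

 Being rational, $F$ is separable over $K$.
 Choose an integral smooth affine model $U$ of $F$ on which $f$ is regular, and let $\mathcal Z\subset U\times\Ga^n$ be defined by $\tau(Y)=f$.
 It is a torsor over $U$ under a smooth connected group.
 Hence it is an integral smooth $K$-variety with function field $F(Z)$.
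 The pair $(\varphi,y)$ is a point of $\mathcal Z$ in a monomial subfield of $T$.
 By Lemma~\ref{monomial_points} the set $\mathcal Z(K)$ is nonempty.
 As $K$ is large, it is dense, i.e., $K\ec F(Z)$.
\end{proof}

\section{Extensions that are not finitely generated}

In this section valuations have arbitrary rank.
Open problem~2 of \cite{KK26} asks whether conditions (2) and (3) below hold.
Both are proved there for finitely generated~$F$.

\begin{proposition}\label{fehm}
 Let $K$ be large with $[K:K^p]<\infty$.
 The following statements, each quantified over all extensions $F/K$ with a $K$-rational place, are equivalent:
 \begin{enumerate}
  \item $K\ec F$.
  \item There is a finite purely inseparable extension $K'/K$ such that $K''\ec FK''$ for every algebraic extension $K''/K'$.
  \item $K\ec KF^{p^m}$ for some $m\ge0$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 Assume (1).
 Every finitely generated subextension of $F/K$ has a geometrically integral model with a dense set of $K$-points.
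 These points remain dense after base change, so (2) holds with $K'=K$.
 As in \cite{KK26}, (2) implies (3): take $K''=K^{1/p^m}\supseteq K'$ and apply the $m$-th power of Frobenius.

 Assume (3) and equip $F$ with the valuation of a $K$-rational place.
 Adjoining a $p$-th root of an element whose value is not divisible by $p$ does not change the residue field.
 By Zorn's lemma $F$ thus has an algebraic extension with $p$-divisible value group and residue field~$K$.
 Let $M$ be a maximal immediate extension of it.

 The valued field $M^p$ is isomorphic to $M$, hence maximal.
 Since $[K:K^p]$ is finite, $KM^p$ is a finite extension of $M^p$, and finite extensions of maximal fields are maximal.
 But $KM^p$ has the same value group and the same residue field as~$M$.
 We conclude that $M=KM^p$, and therefore $M=KM^{p^m}$ for all~$m$.
 Applying (3) to $M$ gives $K\ec M$, and in particular $K\ec F$.
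\end{proof}

\begin{thebibliography}{KK26}

\bibitem[ADF]{ADF}
S.~Anscombe, P.~Dittmann, A.~Fehm,
\emph{Axiomatizing the existential theory of $\mathbb F_q((t))$},
Algebra Number Theory \textbf{17} (2023).

\bibitem[AF]{AF}
S.~Anscombe, A.~Fehm,
\emph{Existential fragments of theories of henselian valued fields},
arXiv:2601.17395.

\bibitem[CGP]{CGP}
B.~Conrad, O.~Gabber, G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[CP]{CP}
V.~Cossart, O.~Piltant,
\emph{Resolution of singularities of arithmetical threefolds},
J. Algebra \textbf{529} (2019).

\bibitem[DK]{DK}
L.~van den Dries, F.-V.~Kuhlmann,
\emph{Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property},
Canad. Math. Bull. \textbf{45} (2002).

\bibitem[Gi]{Gi}
J.~Giraud,
\emph{Contact maximal en caract\'eristique positive},
Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975).

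\bibitem[Hi]{Hi}
H.~Hironaka,
\emph{Additive groups associated with points of a projective space},
Ann. of Math. \textbf{92} (1970).

\bibitem[Ka]{Ka}
I.~Kaplansky,
\emph{Maximal fields with valuations},
Duke Math. J. \textbf{9} (1942).

\bibitem[KK05]{KK05}
H.~Knaf, F.-V.~Kuhlmann,
\emph{Abhyankar places admit local uniformization in any characteristic},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[KK09]{KK09}
H.~Knaf, F.-V.~Kuhlmann,
\emph{Every place admits local uniformization in a finite extension of the function field},
Adv. Math. \textbf{221} (2009).

\bibitem[KK26]{KK26}
H.~Knaf, F.-V.~Kuhlmann,
\emph{Large imperfect fields are existentially closed in function fields after finite constant extension},
arXiv:2606.01310.

\bibitem[Ku04]{Ku04}
F.-V.~Kuhlmann,
\emph{Places of algebraic function fields in arbitrary characteristic},
Adv. Math. \textbf{188} (2004).

\bibitem[Ku10]{Ku10}
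F.-V.~Kuhlmann,
\emph{Elimination of ramification I: The generalized stability theorem},
Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[PS]{PS}
A.~Perry, S.~Schreieder,
\emph{Resolution of singularities in large characteristic},
in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Pop]{Pop}
F.~Pop,
\emph{Embedding problems over large fields},
Ann. of Math. \textbf{144} (1996).

\end{thebibliography}

\end{document}
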